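\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\cS}{\mathcal S}
\newcommand{\cC}{\mathcal C}
\newcommand{\cW}{\mathcal W}
\newcommand{\cR}{\mathcal R}
\newcommand{\cD}{\mathcal D}
\newcommand{\m}{\mathfrak m}
\newcommand{\ee}{\mathbf e}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title{Classification of the rogue waves of the Frobenius nonlinear Schr\"odinger equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Frobenius nonlinear Schr\"odinger (NLS) equation is the focusing NLS equation with values in $Z_n=\C[\Gamma]/(\Gamma^n)$. We determine all its smooth solutions which tend to the plane wave at space-time infinity and whose first component is a rational rogue wave of any order $N$. No decay rate is assumed, and no ansatz is made for the other components. The first $\lceil n/2\rceil$ components are necessarily rational and come from $N$ Darboux transformations. Each of the remaining $\lfloor n/2\rfloor$ components can carry an arbitrary dispersive wave, dressed by an explicit operator. The division at $n/2$ is caused by a phase jump of definite sign, which every dispersive wave produces at second order. Over any local algebra, decay faster than $(x^2+t^2)^{-1/4}$ forces all components to be rational, and this rate is sharp. For $n=2$ and $N=1$ the result corrects and completes the rogue wave of Zhou and Li.
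\end{abstract}

\noindent PACS number(s): 05.45.Yv, 02.30.Ik, 42.65.Tg

\tableofcontents

\section{Introduction}

Rogue waves rise from a uniform background and return to it in every direction of space and time. Their standard model is Peregrine's rational solution \cite{Per} of the focusing NLS equation. It is the first member of a hierarchy which has been constructed by Darboux transformations \cite{AAS,GLL}, Wronskians \cite{DGKM}, the bilinear method \cite{OY} and inverse scattering \cite{BM}. Explicit expressions up to the seventh order are given in \cite{Conte}.

Many integrable equations remain integrable when the field takes values in a commutative algebra \cite{SZ}. Zhou and Li \cite{ZL} let the NLS field take values in $Z_2$ and obtained the Frobenius NLS equation
\begin{equation}\label{ZL}
\begin{cases}
iq_t+q_{xx}+2q^2q^*=0,\\
ir_t+r_{xx}+2q^2r^*+4qq^*r=0.
\end{cases}
\end{equation}
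They constructed a one-fold Darboux transformation and proposed a first-order rogue wave whose component $r$ has ripples around the peak. The second equation in \eqref{ZL} is the linearization of the first, so it also occurs in stability theory. Bilman and Miller \cite{BM} gave a complete set of spatially localized solutions of the linearization at the Peregrine wave. Haragus and Pelinovsky \cite{HP} constructed solutions at the Akhmediev and Kuznetsov--Ma breathers from squared eigenfunctions. These works do not determine the solutions which are localized in both variables.

In this paper we find all such solutions, for every algebra $Z_n$ and above every rational rogue wave. After division by the plane wave they are exactly
\begin{equation}\label{main}
U=U^{[N]}(x,t;c)+\sum_{l=\lceil n/2\rceil}^{n-1}\Gamma^l\,\cD_c\varrho_l .
\end{equation}
Here $U^{[N]}$ is the rational solution of order $N$ with parameters $c\in Z_n^N$, each $\varrho_l$ is an arbitrary decaying solution of the equation linearized at the plane wave, and $\cD_c$ is an explicit dressing operator. The data $c$ and $\varrho_l$ are unique. In particular, the component $r$ can have genuine ripples when $n=2$, but it is rational as soon as there is a third localized component. Throughout, the first component is assumed to belong to the classical hierarchy. We do not discuss other localized solutions of the scalar equation.

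That $U^{[N]}$ solves the equation is an instance of the lifting of scalar solutions to algebras. The main work is to show that \eqref{main} misses nothing. For the linear part we descend to the plane wave by linearized Darboux transformations, an idea used by Liu and Wei \cite{LW} for the KP-I lump. We also use the uniqueness principle of Agmon and H\"ormander \cite{AH} for waves with spectrum on a curve. The nonlinear part rests on a second-order phase jump. It is a perturbative relative of the asymptotic phase found by Biondini and Mantzavinos \cite{BMa}, but we obtain it without scattering theory and without any rate of decay.

Section 2 sets up the equation and its Lax pair, and Section 3 gives the Darboux transformation. Rational solutions are constructed in Section 4 and dispersive solutions in Section 5. Section 6 treats the two-component system \eqref{ZL}, and Section 7 proves the general classification. Two estimates and the explicit first-order formulas are placed in the appendices.

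\section{The Frobenius NLS equation}

Let $A=\R\oplus\m$ be a finite-dimensional commutative real algebra with nilpotent maximal ideal $\m$. Let $*$ be complex conjugation on $A_\C=A\otimes\C$, and define $\re$ and $\im$ by means of it. The image of an element modulo $\m$ is its \emph{scalar part}. An element is invertible exactly when its scalar part is nonzero. The main example is $A_\C=Z_n$ with $\Gamma^*=\Gamma$.

The Frobenius NLS equation is $i\psi_t+\psi_{xx}+2\psi^2\psi^*=0$ for an $A_\C$-valued function $\psi$. For $\psi=q+r\Gamma\in Z_2$ it is \eqref{ZL}. Scaling, a Galilean boost and multiplication by a constant $\varkappa$ with $\varkappa\varkappa^*=1$ reduce the plane waves used in \cite{ZL} to $e^{2it}$. We therefore put $\psi=Ue^{2it}$ and study
\begin{equation}\label{nls}
iU_t+U_{xx}+2(UU^*-1)U=0 .
\end{equation}
All solutions are smooth on $\R^2$. Write $X=(x,t)$. A solution is \emph{localized} if $U\to1$ as $|X|\to\infty$. Nothing is required of its derivatives at infinity. The linearization of \eqref{nls} is
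\[
L_Uw:=iw_t+w_{xx}+(4UU^*-2)w+2U^2w^*=0 .
\]

\subsection{Lax pair}

Equation \eqref{nls} is the compatibility condition of $\phi_x=F\phi$, $\phi_t=G\phi$, where $\sigma_3=\operatorname{diag}(1,-1)$ and
\begin{equation}\label{lax}
F=-i\lambda\sigma_3+Q,\qquad
Q=\begin{pmatrix}0&U\\-U^*&0\end{pmatrix},\qquad
G=2\lambda F+i\begin{pmatrix}UU^*-1&U_x\\U_x^*&1-UU^*\end{pmatrix}.
\end{equation}
For $U=1$ we write $F^0$ and $G^0=2\lambda F^0$. An \emph{eigenfunction} will always mean a solution of this system at $\lambda=i$. The determinant of two eigenfunctions is constant. We put $|\phi|^2=\phi^\dagger\phi\in A$ and $\phi^\perp=(-\phi_2^*,\phi_1^*)^T$. On polynomials in $\lambda$, the adjoint $\dagger$ acts on the coefficients only.

\subsection{Notation for decay}

Let $\langle X\rangle=(1+|X|^2)^{1/2}$. We use three classes, applied componentwise:
\begin{itemize}
\item $\cS_\nu$: smooth functions with $\nabla^jf=O(\langle X\rangle^{\nu-j})$ for all $j\ge0$;
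\item $\cC_\nu$: continuous functions which are $o(|X|^\nu)$ at infinity;
\item $\cW_\nu$: finite sums of derivatives, of any order $\ge0$, of functions in $\cC_\nu$.
\end{itemize}
In a formula, the name of a class stands for some element of it. Functions defined only for large $|X|$ are extended by a smooth cutoff, and formulas containing negative powers of $z=x+2it$ are meant for large $|X|$.

Fix a real even Schwartz function $\eta$ whose Fourier transform is supported in $[-1,1]$ and equals $1$ near $0$. Put $J=\eta(x)\eta(t)$ and $\kappa(x)=\mathbf 1_{x>0}-\int_{-\infty}^x\eta$. The function $\kappa$ is bounded and rapidly decreasing, and $\kappa'=\delta_0-\eta$. We need the following elementary facts.
\begin{itemize}
\item[(D1)] $\cS_{\nu'}\cW_\nu\subset\cW_{\nu+\nu'}$. Convolution with a Schwartz function maps $\cW_\nu$ into $\cC_\nu$.
\item[(D2)] If $\sigma\in\cS_{\nu'}$ and $f\in\cW_\nu$, then $J*(\sigma f)-\sigma\,(J*f)\in\cC_{\nu+\nu'-1}$.
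\item[(D3)] If $f_x\in\cC_\nu$ and $f_t$ is a finite sum of $x$-derivatives of functions in $\cC_\nu$, then $f-J*f\in\cC_\nu$.
\end{itemize}
The first two follow from the Leibniz rule, dominated convergence and the bound $|\sigma(X-X')-\sigma(X)|\le C\langle X\rangle^{\nu'-1}\langle X'\rangle^{C}$. The third follows from the identity
\[
f-J*f=\kappa*_xf_x+\kappa*_t\eta*_xf_t,
\]
where a subscript indicates the variable of convolution.

\section{Darboux transformation of the Frobenius NLS equation}

Let $U$ solve \eqref{nls}, and let $\phi$ be an eigenfunction with nonzero scalar part. Then $|\phi|^2$ is invertible everywhere. With $\Pi=\phi\phi^\dagger/|\phi|^2$, define
\begin{equation}\label{DT}
\hat U=-U-4\Pi_{12},\qquad
\hat\phi=\frac{(\phi_2^*,\phi_1^*)^T}{|\phi|^2},\qquad
T=\sigma_3\bigl(\lambda-i(2\Pi-I)\bigr).
\end{equation}

\begin{lemma}\label{darboux}
The function $\hat U$ solves \eqref{nls}, and $\hat\phi$ is an eigenfunction of $\hat U$. If $\hat F,\hat G$ are the Lax matrices of $\hat U$, then
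\[
T_x+TF=\hat FT,\qquad T_t+TG=\hat GT,\qquad T^\dagger T=(\lambda^2+1)I .
\]
The map $(U,\phi)\mapsto(\hat U,\hat\phi)$ is an involution. Multiplying $\phi$ by an invertible constant does not change $\hat U$.
\end{lemma}

\begin{proof}
For $A=\R$ the differential identities are those of the classical Darboux transformation (see \cite{MS}, or \cite[Section 2]{HP}), followed by the symmetry $U\mapsto-U$, $\phi\mapsto\sigma_3\phi$. Eliminate all $t$-derivatives and all derivatives of $\phi$ by the equations, and clear the denominators. The result is a set of polynomial identities in the values of $\phi,U,U_x,\dots$ at one point and in their conjugates. In the scalar case these values are arbitrary complex numbers. Hence the identities hold for independent commuting indeterminates, and therefore in $A_\C$.

The remaining statements follow from $(2\Pi-I)^2=I$, $|\hat\phi|^2=|\phi|^{-2}$ and $\hat\Pi_{12}=\Pi_{12}$.
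\end{proof}

\section{Rational solutions of the Frobenius NLS equation}

Start from $U^{[0]}=1$ and $\chi^{[0]}=\ee=(1,-1)^T$. Suppose that $U^{[N]}$ and its eigenfunction $\chi=\chi^{[N]}$ have been defined. The eigenfunctions with $\det(\chi,\phi)=1$ have the form
\begin{equation}\label{phi}
\phi=\gamma\chi+\chi^\perp/|\chi|^2,
\end{equation}
and they are determined by the arbitrary constant $c_{N+1}=\gamma(0,0)\in A_\C$. Applying \eqref{DT} to $(U^{[N]},\phi)$ gives $U^{[N+1]}$, $\chi^{[N+1]}$ and a matrix $T^{[N+1]}$.

We call $U^{[N]}(x,t;c)$, with $c=(c_1,\dots,c_N)\in A_\C^N$, the \emph{rational rogue wave of order $N$}. By Lemma \ref{darboux}, any eigenfunction for which $\det(\chi^{[N]},\phi)$ is invertible leads to a rational rogue wave of order $N+1$. In the scalar case the only other choice is a multiple of $\chi^{[N]}$, which leads back to order $N-1$, or to $1$ if $N=0$. So the scalar family consists of everything that is reached from the plane wave by Darboux transformations at $\lambda=i$. This is the hierarchy of \cite{AAS,GLL}.

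\begin{lemma}\label{rational}
\emph{(i)} There are real constants $\mu_N\ne0$ such that, for $U=U^{[N]}$,
\[
U-1\in\cS_{-1},\quad UU^*-1\in\cS_{-2},\quad
\chi^{[N]}=\mu_Nz^{-N}(\ee+\cS_{-1}),\quad T^{[N+1]}=iF^0+\cS_{-1}.
\]
\emph{(ii)} The scalar $U^{[N]}$ and $T^{[N]}$ are rational in $x,t,\re c,\im c$, with denominators that have no real zeros. The $A_\C$-valued ones are obtained from them by substituting $c\in A_\C^N$.

\noindent\emph{(iii)} The function $U^{[N]}(\,\cdot\,;c)$ determines $N$ and $c$.
\end{lemma}

\begin{proof}
(i) We use induction, with $\mu_0=1$. At $\lambda=i$ we have $F+F^\dagger=2\sigma_3$ and $G+G^\dagger=4iQ$. Differentiating $\gamma=\chi^\dagger\phi/|\chi|^2$ gives
\[
\gamma_x=2\chi^\dagger\sigma_3\chi^\perp/|\chi|^4,\qquad
\gamma_t=4i\chi^\dagger Q\chi^\perp/|\chi|^4 .
\]
For $N=0$ this yields $\gamma=z+c_1$. For $N\ge1$ it yields $d\gamma=\mu_N^{-2}z^{2N}dz+\cS_{2N-1}$. In both cases $\gamma=\mu_N^{-2}z^{2N+1}/(2N+1)+\cS_{2N}$, so
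\begin{equation}\label{grow}
\phi=\frac{z^{N+1}}{(2N+1)\mu_N}\,(\ee+\cS_{-1}),\qquad \Pi=\tfrac12\ee\ee^\dagger+\cS_{-1}.
\end{equation}
Now \eqref{DT} gives the assertions on $U^{[N+1]}-1$, $\chi^{[N+1]}$ and $T^{[N+1]}$, with $\mu_{N+1}=-(2N+1)\mu_N/2$. Finally, $2(UU^*-1)U=-iU_t-U_{xx}\in\cS_{-2}$.

(ii) Let $\Psi^{[N]}(\lambda;X)$ be the fundamental matrix of the Lax pair of $U^{[N]}$, normalized to $I$ at $X=0$. It is entire in $\lambda$. We have $\Psi^{[0]}=\exp((x+2\lambda t)F^0)$ and $(F^0)^2=-(\lambda^2+1)I$. Hence the Taylor coefficients of $\Psi^{[0]}$ at $\lambda=i$ are polynomials in $X$. As in \cite{BM}, uniqueness for the Lax pair gives
\[
(\lambda^2+1)\Psi^{[N+1]}(\lambda;X)=T^{[N+1]}(\lambda;X)\,\Psi^{[N]}(\lambda;X)\,T^{[N+1]}(\lambda;0)^\dagger .
\]
Also $\phi(X)=\Psi^{[N]}(i;X)\phi(0)$. So all quantities, including these Taylor coefficients, are computed recursively by ring operations and by division by $|\phi|^2$ or $|\chi|^2$. The formulas are the same for every $A$.

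(iii) Every eigenfunction of $U^{[N]}$ is a combination of $\chi^{[N]}$ and $\phi$ with coefficients in $A_\C$. By \eqref{grow}, the bounded ones are the multiples of $\chi^{[N]}$. The asymptotics in (i) then determine $N$ and $\chi^{[N]}$. By the involution property, $(U^{[N]},\chi^{[N]})$ determines $U^{[N-1]}$ and the eigenfunction \eqref{phi} used in the last step. Induction completes the proof.
\end{proof}

Let $u=U^{[N]}(\,\cdot\,;c)$ be a scalar rational rogue wave. For $c'\in\C^N$ define the parameter derivative $\tau_{c'}$ by the identity in $Z_2$
\[
U^{[N]}(\,\cdot\,;c+\Gamma c')=u+\Gamma\tau_{c'} .
\]
By Lemma \ref{rational}, $\tau_{c'}$ is real-linear in $c'$, lies in $\cS_{-1}$, solves $L_u\tau_{c'}=0$, and vanishes only for $c'=0$. For a general algebra, adding $\epsilon c'$ to the parameters, with $\epsilon\in\m$, adds $\epsilon\tau_{c'}$ to $U^{[N]}$ modulo $\epsilon\m$.

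\section{Dispersive solutions of the Frobenius NLS equation}

\subsection{Dispersive waves on the plane wave}

Let $\cR$ be the real vector space of smooth complex functions $\varrho\in\cC_0$ with $L_1\varrho=0$. For $\varrho=a+ib$ the equation reads
\begin{equation}\label{ab}
a_t+b_{xx}=0,\qquad b_t=a_{xx}+4a .
\end{equation}
It implies $P\varrho=0$, where $P=\partial_t^2+\partial_x^4+4\partial_x^2$. The real zeros of the symbol of $P$ are the origin and the smooth curve
\[
\Sigma=\{(k,\omega):\ \omega^2=k^2(k^2-4),\ |k|\ge2\}.
\]
The function $J*\varrho$ has spectrum in $\{0\}$ and tends to zero, so it vanishes. Thus $\varrho$ has spectrum in $\Sigma$.

For example, let $0\neq f\in C_c^\infty(3,\infty)$ be real and put $\omega=k\sqrt{k^2-4}$. Then
\begin{equation}\label{packet}
\varrho=\int f(k)\bigl(k^2\cos(kx-\omega t)+i\omega\sin(kx-\omega t)\bigr)\,dk
\end{equation}
solves \eqref{ab}. Since $\omega''\ne0$ for $k>3$, stationary phase gives $\varrho=O(|X|^{-1/2})$. Hence $\cR$ is infinite-dimensional. The next lemma, a case of the principle in \cite{AH}, shows that faster decay is impossible.

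\begin{lemma}\label{rellich}
Let $\varrho\in\cR$. If $\int_{|X|<R}|\varrho|^2=o(R)$ as $R\to\infty$, or if $\varrho_x\in\cW_{-1}$, then $\varrho=0$.
\end{lemma}

\begin{proof}
Take a Schwartz function $\varphi$ with compact spectrum and $\varphi(0)=1$. Under the first assumption, summation over dyadic annuli gives $\|\varphi(\cdot/R)\varrho\|_{L^2}^2=o(R)$. The Fourier transform of $\varphi(\cdot/R)\varrho$ is supported within $O(1/R)$ of $\Sigma$, in a set whose area is locally $O(1/R)$. By the Cauchy--Schwarz inequality it tends to zero in $L^1_{\rm loc}$. It also tends to the Fourier transform of $\varrho$, so $\varrho=0$.

Under the second assumption, $g*\varrho_x\in\cR\cap\cC_{-1}$ for every real Schwartz function $g$. By the first case $g*\varrho_x=0$. Hence $\varrho_x=0$, and $\varrho=0$.
\end{proof}

Consider the tempered solutions of $Pf=0$ with spectrum in $\Sigma$. On this space $\partial_x$ has the inverse $\partial_x^{-1}=\kappa*_x$. Define the real operator
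\[
\Lambda=\tfrac12\partial_t\partial_x^{-1},\qquad\text{so that}\qquad(\Lambda^2+1)^{-1}=-4\partial_x^{-2}.
\]
For $\varrho\in\cR$ put $h=\partial_x^{-1}a\in\cC_0$. From \eqref{ab},
\begin{equation}\label{h}
h_x=a,\qquad h_t=-b_x,\qquad \Lambda h=-\tfrac12b,\qquad\Lambda\varrho=\tfrac i2(\varrho_x+4h).
\end{equation}
These formulas show that $h$ and $\partial_x^{-1}\varrho$ are smooth, and that $\partial_x^{-1}$ and $\Lambda(\Lambda^2+1)^{-1}$ preserve $\cR$. Consequently $\Lambda^j(\Lambda^2+1)^{-N}$ preserves $\cR$ for $0\le j\le2N$.

\subsection{Dispersive waves on a rogue wave}

We now use squared eigenfunctions, with the spectral parameter replaced by $\Lambda$. Let $U=U^{[N]}(\,\cdot\,;c)$ and $D=T^{[N]}\cdots T^{[1]}=\sum_{j=0}^ND_j\lambda^j$. For $\varrho\in\cR$ put
\begin{equation}\label{Y}
Y^0=\begin{pmatrix}2h&\varrho\\\varrho^*&-2h\end{pmatrix},\qquad
Y=(-1)^N\sum_{j,l=0}^ND_j\,\bigl(\Lambda^{j+l}(\Lambda^2+1)^{-N}Y^0\bigr)\,D_l^\dagger .
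\end{equation}
The matrix $Y$ is Hermitian, and it is traceless because $D^\dagger D=(\lambda^2+1)^NI$. Define the \emph{dressing operator} $\cD_c$ and the real function $H$ by
\[
\cD_c\varrho=Y_{12},\qquad 2H=Y_{11}.
\]

\begin{lemma}\label{dress}
The smooth function $w=\cD_c\varrho$ solves $L_Uw=0$. Moreover $w-\varrho\in\cC_{-1}$, $H-h\in\cC_{-1}$, and
\begin{equation}\label{H}
H_x=\re(U^*w),\qquad H_t=-\im(U^*w_x+U_xw^*).
\end{equation}
\end{lemma}

\begin{proof}
In this proof a factor $\lambda$ always means $\Lambda$ applied to the entries of $Y^0$, and never to the coefficients. Since $\Lambda$ commutes with $\partial_x$ and $\partial_t$, identities which are polynomial in $\lambda$ remain valid. With this convention $Y=(-1)^N(\lambda^2+1)^{-N}DY^0D^\dagger$.

By \eqref{h}, $Y^0_x=[F^0,Y^0]$ and $Y^0_t=2\lambda Y_x^0=[G^0,Y^0]$. Lemma \ref{darboux} then gives $Y_x=[F,Y]$ and $Y_t=[G,Y]$. In components,
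\begin{align*}
H_x&=\re(U^*w),& w_x&=-2i\lambda w-4UH,\\
H_t&=2\lambda H_x-\im(U_xw^*),& w_t&=2\lambda w_x+2i(UU^*-1)w-4iU_xH .
\end{align*}
Substituting $2\lambda w=i(w_x+4UH)$ in the equation for $H_t$ gives \eqref{H}. Substituting it in the equation for $w_t$ gives $L_Uw=0$.

By Lemma \ref{rational}, $D=(iF^0)^N+\cS_{-1}$. By \eqref{h},
\[
\operatorname{tr}(F^0Y^0)=-4i\Lambda h-2ib=0 .
\]
Thus the traceless matrices $F^0$ and $Y^0$ anticommute, and $(iF^0)Y^0(iF^0)^\dagger=-(\lambda^2+1)Y^0$. The leading part of $Y$ is therefore $Y^0$. The remainder is a sum of products of elements of $\cS_{-1}$ with entries of $\Lambda^j(\Lambda^2+1)^{-N}Y^0$, $j\le2N$. These entries lie in $\cC_0$.
\end{proof}

We write $\cD$ for the scalar part of $\cD_c$. It is the dressing operator of the scalar part of $U$.

\section{Localized solutions of the two-component equation}

Let $u=U^{[N]}(\,\cdot\,;c)$ be a scalar rational rogue wave, and let $K(u)$ be the space of smooth solutions $w\in\cC_0$ of $L_uw=0$. Thus $w\in K(u)$ exactly when $u+\Gamma w$ is a localized solution with values in $Z_2$.

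At low frequencies $P$ behaves like a Laplacian. This gives the following two estimates, which are proved in Appendix A.

\begin{lemma}\label{low}
\emph{(a)} If $\beta\in\cC_0$ and $P\beta\in\cW_{-2}$, then $\nabla J*\beta\in\cC_{-1}$.

\noindent\emph{(b)} If $\nabla\vartheta\in\cW_0$ and $P\vartheta\in\partial_x\cW_{-1}+\partial_t\cW_{-1}+\cW_{-2}$, then
\[
(J*J*\vartheta)(0,R)-(J*J*\vartheta)(0,-R)\to0\qquad(R\to\infty).
\]
\end{lemma}

Part (a) allows us to undo a Darboux transformation without losing localization.

\begin{lemma}\label{undress}
Let $N\ge1$ and $w\in K(u)$. Let $\chi=\chi^{[N]}$, and let $\hat u=U^{[N-1]}(\,\cdot\,;c_1,\dots,c_{N-1})$. Then $u+\Gamma w$ has an eigenfunction $\chi+\Gamma\dot\chi$ for which \eqref{DT} gives $\hat u+\Gamma\hat w$ with
\[
\hat w\in K(\hat u),\qquad \partial_x(\hat w+w)\in\cC_{-1}.
\]
\end{lemma}

\begin{proof}
For large $|X|$ put $v=w/u=\alpha+i\beta$. Then $v-w\in\cC_{-1}$ and
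\[
iv_t+v_{xx}+2(u_x/u)v_x+2|u|^2(v+v^*)=0 .
\]
Since $u_x/u$ and $|u|^2-1$ lie in $\cS_{-2}$, we get
\[
\alpha_t+\beta_{xx}\in\cW_{-2},\qquad\beta_t-\alpha_{xx}-4\alpha\in\cW_{-2}.
\]
Hence $P\beta\in\cW_{-2}$, and Lemma \ref{low}(a) gives $\nabla J*\beta\in\cC_{-1}$. It follows that $(\partial_x^2+4)J*\alpha\in\cC_{-1}$. On the spectrum of $J$, the multiplier $(4-k^2)^{-1}$ agrees with a Schwartz function. Therefore
\begin{equation}\label{lowv}
J*\alpha\in\cC_{-1},\qquad J*\beta_x\in\cC_{-1}.
\end{equation}

Take any eigenfunction of $u+\Gamma w$ of the form $\chi+\Gamma\dot\chi$, and put $f=\det(\chi,\dot\chi)$. The Lax pair gives
\begin{align*}
f_x&=-w^*\chi_1^2-w\chi_2^2,\\
f_t&=2if_x+i\bigl(w_x^*\chi_1^2-w_x\chi_2^2-2(u^*w+uw^*)\chi_1\chi_2\bigr).
\end{align*}
The choice of $\dot\chi(0,0)$ allows us to add any constant to $f$. With $\sigma=\mu_N^2z^{-2N}\in\cS_{-2N}$, Lemma \ref{rational} yields
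\begin{equation}\label{f}
f_x=-2\sigma\alpha+\cC_{-2N-1},\qquad f_t=2\sigma\beta_x+\cW_{-2N-1}.
\end{equation}
By (D1), (D2) and \eqref{lowv}, $\nabla J*f\in\cC_{-2N-1}$. Since $N\ge1$, the function $J*f$ has a limit at infinity. We choose the constant so that this limit is zero, and then $J*f\in\cC_{-2N}$. The exact formulas for $f_x$ and $f_t$ show that (D3) applies with $\nu=-2N$. Hence $f\in\cC_{-2N}$. Thus $g=f/\sigma$ lies in $\cC_0$, and $g_x=-2\alpha+\cC_{-1}$ by \eqref{f}.

The coefficient of $\Gamma$ in \eqref{DT} is
\[
\hat w=-w+\frac{4\bigl(f\chi_2^{*2}-f^*\chi_1^2\bigr)}{|\chi|^4}
=-w+(1+\cS_{-1})g-(1+\cS_{-1})g^* .
\]
So $\hat w\in\cC_0$, and $L_{\hat u}\hat w=0$ by Lemma \ref{darboux}. Since $\alpha$ is real, $g_x-g_x^*\in\cC_{-1}$. This gives $\partial_x(\hat w+w)\in\cC_{-1}$.
\end{proof}

Iterating this lemma leads to the description of $K(u)$.

\begin{theorem}\label{linear}
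Let $u$ be a scalar rational rogue wave of order $N\ge0$. Every $w\in K(u)$ has a unique representation
\[
w=\tau_{c'}+\cD\varrho,\qquad c'\in\C^N,\quad\varrho\in\cR,
\]
and every such function lies in $K(u)$. Moreover, $\varrho=0$ if and only if $\int_{|X|<R}|w|^2=o(R)$.
\end{theorem}

\begin{proof}
By Lemmas \ref{rational} and \ref{dress}, $\tau_{c'}+\cD\varrho$ lies in $K(u)$ and equals $\varrho+O(\langle X\rangle^{-1})$. Lemma \ref{rellich} gives the last assertion. It also gives uniqueness, because $\tau_{c'}\neq0$ for $c'\ne0$.

We prove existence by induction on $N$. For $N=0$ the operator $\cD$ is the identity. Let $N\ge1$, and denote the objects belonging to $\hat u$ by hats. By Lemma \ref{undress} and the induction hypothesis, $\hat w=\hat\tau_1+\hat\cD\varrho_1$, where $\hat\tau_1$ is a parameter derivative. Put $w_1=w+\cD\varrho_1\in K(u)$. Then
\[
\partial_xw_1=\partial_x(w+\hat w)+\partial_x(\cD\varrho_1-\hat\cD\varrho_1)-\partial_x\hat\tau_1\in\cW_{-1}.
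\]
Apply Lemma \ref{undress} to $w_1$, and write $\hat w_1=\hat\tau_2+\hat\cD\varrho_2$. We have $\partial_x\hat w_1\in\cW_{-1}$, and hence $\partial_x\varrho_2\in\cW_{-1}$. By Lemma \ref{rellich}, $\varrho_2=0$. So $\hat u+\Gamma\hat w_1$ is a $Z_2$-valued rational rogue wave of order $N-1$.

By the involution property, $u+\Gamma w_1$ is a Darboux transform of this wave. The scalar part of the eigenfunction used is the function \eqref{phi} that produces $u$ from $\hat u$. Its determinant with $\chi^{[N-1]}$ therefore has scalar part $1$ and is invertible. Thus $u+\Gamma w_1$ is a rational rogue wave of order $N$. By Lemma \ref{rational}(iii) its parameters have the form $c+\Gamma c'$. This means $w_1=\tau_{c'}$, and so $w=\tau_{c'}-\cD\varrho_1$.
\end{proof}

In particular, every rational rogue wave of the scalar NLS equation is nondegenerate. The solutions of the linearized equation which are $o(|X|^{-1/2})$ form a real vector space of dimension exactly $2N$, spanned by the parameter derivatives.

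\section{Rogue wave solutions of the Frobenius NLS equation}

For $n\ge3$ a dispersive wave in one component acts as a source in later components. We show that the response to this source can never be localized.

Given $\varrho=a+ib\in\cR$, define a smooth real function $\Phi$, up to a constant, by
\begin{equation}\label{Phi}
\Phi_x=-4hb,\qquad\Phi_t=6a^2+2b^2-2(h^2)_{xx}-8h^2 .
\end{equation}
These equations are compatible. Indeed, by \eqref{ab} and \eqref{h}, both mixed derivatives equal $4bb_x-4ha_{xx}-16ha$. The meaning of $\Phi$ is that $1+\varepsilon\varrho+\varepsilon^2(i\Phi-2h^2)$ solves \eqref{nls} modulo $\varepsilon^3$. So $\Phi$ is a second-order phase. The next lemma says that it always has a jump between the far past and the far future.

\begin{lemma}\label{jump}
If $\varrho\ne0$, then $\liminf_{R\to\infty}\bigl(\Phi(0,R)-\Phi(0,-R)\bigr)>0$.
\end{lemma}

\begin{proof}
Let $\theta_1$ be the convolution of $(1+x^2)^{-2}$ with $\eta(x/2)^2$. Then $\theta_1$ has spectrum in $[-1,1]$, it is comparable to $(1+x^2)^{-2}$, and $|\theta_1'|+|\theta_1''|\le C\theta_1$. Put $\theta(x)=\theta_1(\delta x)$ with $\delta>0$ small.

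For fixed $t$ the function $h$ has spectrum in $|k|\ge2$. So $\theta h\in H^1(\R)$ has spectrum in $|k|\ge2-\delta$. By Plancherel's theorem,
\[
\int\theta^2a^2\,dx=\int\bigl((\theta h)_x\bigr)^2dx+\int\theta\theta''h^2\,dx
\ge\bigl((2-\delta)^2-C\delta^2\bigr)\int\theta^2h^2\,dx .
\]
Fix $\delta$ so that the last constant is at least $3$ and $2|(\theta^2)''|\le\theta^2$.

Now integrate the second equation in \eqref{Phi} against $\theta^2$ over $|t|<R$. The integration by parts in $x$ is justified by a cutoff, since $a,b,h$ and $\Phi_x$ are bounded. We obtain
\begin{align*}
\int\theta^2\bigl(\Phi(x,R)-\Phi(x,-R)\bigr)dx
&=\int_{-R}^R\!\int\Bigl(\theta^2(6a^2+2b^2-8h^2)-2(\theta^2)''h^2\Bigr)dx\,dt\\
&\ge\int_{-R}^R\!\int\theta^2(3a^2+2b^2)\,dx\,dt .
\end{align*}
The right side increases with $R$ and is positive for large $R$. Since $\Phi_x\in\cC_0$, the left side equals $\bigl(\Phi(0,R)-\Phi(0,-R)\bigr)\int\theta^2dx+o(1)$.
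\end{proof}

Neither the rogue wave nor the other components can compensate for this jump.

\begin{lemma}\label{obstruct}
Let $1\le j<n/2$. Let $V$ be a $Z_n$-valued rational rogue wave with scalar part $u$. If a localized solution $U$ satisfies $U\equiv V+\Gamma^j\cD\varrho$ modulo $\Gamma^{j+1}$, with $\varrho\in\cR$, then $\varrho=0$.
\end{lemma}

\begin{proof}
For large $|X|$ write $U=V(1+W)$, where $W=\sum_{l\ge j}\Gamma^lW_l\in\cC_0$. Equation \eqref{nls} becomes
\[
iW_t+W_{xx}+2(V_x/V)W_x+2VV^*(W+W^*+WW^*)(1+W)=0 .
\]
Both $V_x/V$ and $VV^*-1$ lie in $\cS_{-2}$. Since $2j<n$, we may take the coefficient of $\Gamma^{2j}$. With $W_j=\alpha+i\beta$ and $W_{2j}=p+is$, it gives
\begin{equation}\label{second}
p_t+s_{xx}+4\alpha\beta\in\cW_{-2},\qquad
s_t-p_{xx}-4p-6\alpha^2-2\beta^2\in\cW_{-2}.
\end{equation}
Here $W_j=\cD\varrho/u$, so $\alpha-a$ and $\beta-b$ lie in $\cC_{-1}$.

We next write $\alpha\beta$ in divergence form. For $w=uW_j$, the scalar equations \eqref{H} read
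\[
H_x=|u|^2\alpha,\qquad H_t=-|u|^2\beta_x-2\alpha\im(u^*u_x).
\]
Hence $\alpha=H_x+\cC_{-2}$ and $\beta_x=-|u|^{-2}H_t+\cC_{-2}$. As $H$ and $\beta$ are bounded,
\begin{align*}
4\alpha\beta&=4(H\beta)_x-4H\beta_x+\cC_{-2}
=4(H\beta)_x+2|u|^{-2}(H^2)_t+\cC_{-2}\\
&=4(hb)_x+2(h^2)_t+\partial_x\cC_{-1}+\partial_t\cC_{-1}+\cW_{-2}.
\end{align*}
The last step uses $|u|^{-2}-1\in\cS_{-2}$ and $H-h\in\cC_{-1}$.

Put $\tilde p=p+2h^2$ and $\vartheta=s-\Phi$. By \eqref{Phi} and \eqref{second},
\[
\tilde p_t+\vartheta_{xx}\in\partial_x\cC_{-1}+\partial_t\cC_{-1}+\cW_{-2},\qquad
\vartheta_t-\tilde p_{xx}-4\tilde p\in\cW_{-1}.
\]
Apply $\partial_x^2+4$ to the first relation and $\partial_t$ to the second, and add. This gives
\[
P\vartheta\in\partial_x\cW_{-1}+\partial_t\cW_{-1}+\cW_{-2}.
\]
Also $\nabla\vartheta\in\cW_0$, so Lemma \ref{low}(b) applies. We have $J*J*s\in\cC_0$, because $s\in\cC_0$. We also have $\Phi-J*J*\Phi\in\cC_0$, by (D3) and (D1). Therefore $\Phi(0,R)-\Phi(0,-R)\to0$, and Lemma \ref{jump} gives $\varrho=0$.
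\end{proof}

Combining Theorem \ref{linear} with Lemma \ref{obstruct}, we arrive at the main result.

\begin{theorem}\label{classification}
Let $n\ge2$, $m=\lceil n/2\rceil$ and $N\ge0$. The localized $Z_n$-valued solutions of \eqref{nls} whose scalar part is a rational rogue wave of order $N$ are exactly the functions
\begin{equation}\label{all}
U=U^{[N]}(x,t;c)+\sum_{l=m}^{n-1}\Gamma^l\,\cD_c\varrho_l,\qquad c\in Z_n^N,\quad\varrho_l\in\cR .
\end{equation}
The data $c,\varrho_m,\dots,\varrho_{n-1}$ are uniquely determined by $U$. The first $m$ components of $U$ are always rational, and each of the other components can fail to be rational.
\end{theorem}

\begin{proof}
Since $\Gamma^{2m}=0$, the sum in \eqref{all} enters \eqref{nls} only linearly. By Lemma \ref{dress}, \eqref{all} is a localized solution.

Conversely, let $U$ be a localized solution whose scalar part $u$ is a rational rogue wave of order $N$. We show by induction on $l$ that $U\equiv U'$ modulo $\Gamma^l$, where $U'$ has the form \eqref{all} with $\varrho_j=0$ for $j\ge l$. For $l=1$ take $U'=u$.

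Suppose that this holds for some $l<n$, and write $U\equiv U'+\Gamma^lw$ modulo $\Gamma^{l+1}$. Subtracting the equations for $U$ and $U'$ gives $w\in K(u)$. By Theorem \ref{linear}, $w=\tau_{c'}+\cD\varrho$. Replace $c$ by $c+\Gamma^lc'$ in $U'$. Modulo $\Gamma^{l+1}$ this adds $\Gamma^l\tau_{c'}$, so now
\[
U\equiv U'+\Gamma^l\cD\varrho\pmod{\Gamma^{l+1}} .
\]
If $l\ge m$, put $\varrho_l=\varrho$. If $l<m$, then $l<n/2$ and $U'$ is a rational rogue wave, so Lemma \ref{obstruct} gives $\varrho=0$. In both cases the induction continues, and at $l=n$ we obtain \eqref{all}.

Suppose that two sets of data give the same $U$. The scalar parts of the parameters agree by Lemma \ref{rational}(iii). At the first power of $\Gamma$ where the data differ, we would get $\tau_{c'}+\cD\varrho=0$ with $(c',\varrho)\ne0$. This contradicts Theorem \ref{linear}.

The first $m$ components are those of $U^{[N]}$, so they are rational. Finally, take one $\varrho_l$ of the form \eqref{packet} and the others zero. Then $\cD\varrho_l$ is nonzero and decreases rapidly in $x$ for every $t$. Hence it is not rational, and neither is the coefficient of $\Gamma^l$ in $U$.
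\end{proof}

Thus above a fixed scalar rogue wave of order $N$ there are $2N(n-1)$ real parameters and $\lfloor n/2\rfloor$ arbitrary dispersive waves. A mild decay condition removes the dispersive waves, over any algebra.

\begin{theorem}\label{general}
Let $A$ be any algebra as in Section 2, and let $U$ be a localized solution whose scalar part is a rational rogue wave of order $N$. Then $U=U^{[N]}(\,\cdot\,;c)$ for some $c\in A_\C^N$ if and only if
\begin{equation}\label{mean}
\int_{|X|<R}\|U-1\|^2\,dx\,dt=o(R)\qquad(R\to\infty),
\end{equation}
where $\|\cdot\|$ is any norm on $A_\C$. In particular this holds if $U-1=o(|X|^{-1/2})$. If $\m\ne0$, then above every scalar rational rogue wave there are non-rational solutions with $U-1=O(|X|^{-1/2})$.
\end{theorem}

\begin{proof}
Condition \eqref{mean} is necessary by Lemma \ref{rational}(i). To prove that it is sufficient, refine the filtration by powers of $\m$ to a chain of ideals $\m=I_1\supset I_2\supset\dots\supset0$ with $I_l=\R\epsilon_l\oplus I_{l+1}$ and $\m I_l\subset I_{l+1}$. Suppose that $U\equiv U^{[N]}(c)$ modulo $I_l$. Then $U\equiv U^{[N]}(c)+\epsilon_lw$ modulo $I_{l+1}$, with $w\in K(u)$ and $\int_{|X|<R}|w|^2=o(R)$. Theorem \ref{linear} gives $w=\tau_{c'}$. So $U\equiv U^{[N]}(c+\epsilon_lc')$ modulo $I_{l+1}$, and we conclude by induction.

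For the last assertion choose $0\ne\epsilon\in\m$ with $\epsilon\m=0$, and take $U=u+\epsilon\cD\varrho$ with $\varrho$ as in \eqref{packet}.
\end{proof}

\begin{remark}
A localized solution $(q,r)$ of \eqref{ZL}, with $qe^{-2it}$ a rational rogue wave, extends to a localized solution of the three-component equation if and only if $re^{-2it}$ is a parameter derivative. Indeed, Theorem \ref{classification} has $m=1$ for $n=2$ and $m=2$ for $n=3$.
\end{remark}

\begin{remark}
The pair printed in \cite[Section 6]{ZL} has the form $q_w=R_0e^{i\rho}$, $r_w=R_1e^{i\rho}+R_2$. Here $\rho$ is the nonconstant linear phase of the background, the $R_j$ are rational, and $R_0R_2\ne0$. In the second equation of \eqref{ZL}, the term $2q^2r^*$ produces $2R_0^2R_2^*e^{2i\rho}$. All other terms are rational multiples of $1$ or of $e^{i\rho}$. So this pair, as printed, is not a solution. The complete family of localized solutions above the Peregrine wave is given in Appendix B. It does contain solutions with ripples, namely those with $\varrho\neq0$.
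\end{remark}

\section*{Appendix A: Proof of Lemma \ref{low}}

Write $\partial_1=\partial_x$, $\partial_2=\partial_t$ and $\xi=(k,\omega)$. On the square $|k|,|\omega|\le1$, which contains the spectrum of $J$, the symbol $\mathrm p(\xi)=k^4-4k^2-\omega^2$ of $P$ satisfies $|\mathrm p|\ge|\xi|^2$. Let $E_j$ be the function whose Fourier transform is that of $\partial_jJ$ divided by $\mathrm p$. This quotient has compact support, and its derivatives of order $l$ are $O(|\xi|^{-1-l})$. The part with $|\xi|\sim2^{-s}$ contributes $O\bigl(2^{-s(1+l)}(1+2^{-s}|X|)^{-M}\bigr)$ to $\nabla^lE_j$, for every $M$. Summing over $s\ge0$ gives
\begin{equation}\label{E}
PE_j=\partial_jJ,\qquad|\nabla^lE_j|\le C_l\langle X\rangle^{-1-l}.
\end{equation}

(a) Let $R=|X|$ be large. Take a cutoff $\zeta(X')$ equal to $1$ for $|X'-X|\le R/4$, supported in $|X'-X|\le R/2$, and with $\nabla^l\zeta=O(R^{-l})$. Put $E(X')=E_j(X-X')$. Since $J$ is a Schwartz function and $P$ contains only derivatives of even order,
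\[
(\partial_jJ*\beta)(X)=\int\beta\,\zeta\,PE\,dX'+O(R^{-2})
=\langle P\beta,\zeta E\rangle-\int\beta\,[P,\zeta]E\,dX'+O(R^{-2}).
\]
Every derivative of $\zeta E$ has $L^1$ norm $O(R)$, and $P\beta\in\cW_{-2}$. So the first term is $o(R^{-1})$. Each term of $[P,\zeta]E$ contains at least two derivatives, and at least one of them falls on $\zeta$. By \eqref{E} it is $O(R^{-3})$. It is supported in a set of area $O(R^2)$ on which $\beta=o(1)$. So the second term is also $o(R^{-1})$.

(b) Let $\vartheta_1$ be the part of $J*\vartheta$ which is odd in $t$. Then $\nabla\vartheta_1\in\cC_0$ and
\[
P\vartheta_1=\partial_1g_1+\partial_2g_2+g_3,\qquad g_1,g_2\in\cC_{-1},\quad g_3\in\cC_{-2},
\]
with $g_3$ odd in $t$. By oddness,
\[
\int_{-\infty}^tg_3(x,t')\,dt'=\int_{-\infty}^{-|t|}g_3(x,t')\,dt'\in\cC_{-1}.
\]
So $g_3$ can be absorbed into $\partial_2g_2$, and we assume that $g_3=0$.

Since $\nabla E_j\in L^{3/2}$ and $g_j\in L^3$, the convolutions $\nabla E_j*g_j$ lie in $\cC_0$. The difference $\nabla J*\vartheta_1-\sum_j\nabla E_j*g_j$ has spectrum in the square and is annihilated by $P$. It is therefore a polynomial. As it tends to zero, it vanishes. Let $X_\pm=(0,\pm1)$. Integrating along the segment from $RX_-$ to $RX_+$ and rescaling, we get
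\begin{multline*}
(J*\vartheta_1)(RX_+)-(J*\vartheta_1)(RX_-)\\
=\sum_j\int R\Bigl(E_j\bigl(R(X_+-X')\bigr)-E_j\bigl(R(X_--X')\bigr)\Bigr)\,R\,g_j(RX')\,dX' .
\end{multline*}
By \eqref{E}, the first factor is at most $C(|X'-X_+|^{-1}+|X'-X_-|^{-1})$ for $|X'|\le2$, and at most $C|X'|^{-2}$ for $|X'|\ge2$. The factor $Rg_j(RX')$ is at most $C|X'|^{-1}$ and tends to zero for every $X'\ne0$. Dominated convergence finishes the proof. \hfill$\square$

\section*{Appendix B: Explicit expressions for $n=2$ and $N=1$}

For $N=1$, \eqref{phi} gives $\phi=(z+c_1+\frac12,\,-z-c_1+\frac12)^T$. Thus $c_1$ is a translation of $(x,t)$, and we take $c_1=0$. Put
\[
\Delta=1+4x^2+16t^2,\qquad s_1=\frac{4x}{\Delta},\qquad s_2=1-\frac{2(1+4it)}{\Delta}.
\]
Then $u=2s_2-1$ is the Peregrine wave, and the first row of $2\Pi-I$ is $(s_1,-s_2)$. In the convention of Lemma \ref{dress}, formula \eqref{Y} becomes
\[
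\cD\varrho=(\lambda^2+1)^{-1}\bigl((\lambda-is_1)^2\varrho+s_2^2\varrho^*-4is_2(\lambda-is_1)h\bigr).
\]
Using \eqref{h} and $(\Lambda^2+1)^{-1}=-4\partial_x^{-2}$, we find
\begin{multline*}
\cD\varrho=\varrho-4s_1\,\partial_x^{-1}\varrho+4(1+s_1^2-s_2)\,\partial_x^{-2}\varrho\\
+4s_2(1-s_2)\,\partial_x^{-2}\varrho^*-8s_1(1-s_2)\,\partial_x^{-3}(\varrho+\varrho^*).
\end{multline*}
By Theorem \ref{linear}, the smooth solutions of \eqref{ZL} with $q=ue^{2it}$ and $r\to0$ at infinity are exactly
\[
r=e^{2it}\bigl(d_1u_x+d_2u_t+\cD\varrho\bigr),\qquad d_1,d_2\in\R,\quad\varrho\in\cR .
\]
For the background $r\sim id\,e^{2it}$ used in \cite{ZL}, one adds $id\,q$.

\begin{thebibliography}{99}
\bibitem{Per} D. H. Peregrine, Water waves, nonlinear Schr\"odinger equations and their solutions, J. Austral. Math. Soc. Ser. B 25 (1983), 16--43.
\bibitem{AAS} N. Akhmediev, A. Ankiewicz and J. M. Soto-Crespo, Rogue waves and rational solutions of the nonlinear Schr\"odinger equation, Phys. Rev. E 80 (2009), 026601.
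\bibitem{GLL} B. Guo, L. Ling and Q. P. Liu, Nonlinear Schr\"odinger equation: generalized Darboux transformation and rogue wave solutions, Phys. Rev. E 85 (2012), 026607.
\bibitem{DGKM} P. Dubard, P. Gaillard, C. Klein and V. B. Matveev, On multi-rogue wave solutions of the NLS equation and positon solutions of the KdV equation, Eur. Phys. J. Special Topics 185 (2010), 247--258.
\bibitem{OY} Y. Ohta and J. Yang, General high-order rogue waves and their dynamics in the nonlinear Schr\"odinger equation, Proc. R. Soc. A 468 (2012), 1716--1740.
\bibitem{BM} D. Bilman and P. D. Miller, A robust inverse scattering transform for the focusing nonlinear Schr\"odinger equation, Comm. Pure Appl. Math. 72 (2019), 1722--1805.
\bibitem{Conte} R. Conte, Explicit higher order rational rogue waves of the nonlinear Schr\"odinger equation, arXiv:2607.23151.
\bibitem{SZ} I. A. B. Strachan and D. Zuo, Frobenius manifolds and Frobenius algebra-valued integrable systems, arXiv:1403.0021.
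\bibitem{ZL} H. Zhou and C. Li, Rogue waves of the Frobenius nonlinear Schr\"odinger equation, arXiv:1710.10986.
\bibitem{HP} M. Haragus and D. E. Pelinovsky, Linear instability of breathers for the focusing nonlinear Schr\"odinger equation, arXiv:2112.14426.
\bibitem{LW} Y. Liu and J. Wei, Nondegeneracy, Morse index and orbital stability of the lump solution to the KP-I equation, arXiv:1703.09879.
\bibitem{AH} S. Agmon and L. H\"ormander, Asymptotic properties of solutions of differential equations with simple characteristics, J. Analyse Math. 30 (1976), 1--38.
\bibitem{BMa} G. Biondini and D. Mantzavinos, Long-time asymptotics for the focusing nonlinear Schr\"odinger equation with nonzero boundary conditions at infinity and asymptotic stage of modulational instability, Comm. Pure Appl. Math. 70 (2017), 2300--2365.
\bibitem{MS} V. B. Matveev and M. A. Salle, Darboux Transformations and Solitons, Springer, Berlin, 1991.
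\end{thebibliography}

\end{document}
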